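\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}

\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\edo}{End}
\DeclareMathOperator{\spc}{Spec}
\DeclareMathOperator{\homo}{Hom}
\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gk}{GKdim}
\DeclareMathOperator{\rep}{Rep}

\title{Smooth Calogero--Moser spaces for wild symplectic reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We study symplectic reflection algebras at $t=0$ over a field whose
characteristic $p>2$ divides the order of the group. For a wreath
product $\Gamma\wr\mathfrak{S}_n$ with $\Gamma\subset SL_2$ we find
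all parameters at which the algebra has finite global dimension. We
then prove that, for generic parameters, it is Azumaya over a smooth
centre precisely when $n<p$ and $-1\in\Gamma$. This gives smooth
Calogero--Moser spaces for $SL_2(\mathbb{F}_q)\wr\mathfrak{S}_n$ in
defining characteristic. We also show that the characteristic zero
equivalence between smooth Calogero--Moser spaces and crepant
resolutions fails in both directions.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
To a finite subgroup $G$ of a symplectic group $Sp(V)$, Etingof and
Ginzburg attached a family of deformations $H_c$ of the skew group
ring $S(V)\ast G$, the symplectic reflection algebras at $t=0$. They
asked when the Calogero--Moser space $\spc(Z_c)$, where $Z_c$ is the
centre of $H_c$, is smooth, \cite[Question 17.1]{EG}. Over
$\mathbb{C}$ this happens exactly when every simple $H_c$--module is
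the regular representation of $G$, and they proved it for wreath
products at generic $c$. Gordon introduced baby Verma modules, used
them to show that many Coxeter groups never give a smooth space, and
asked how this is related to crepant resolutions of $V/G$, \cite{Go}.
Bellamy extended the method to all complex reflection groups,
\cite{Bel}. By theorems of Ginzburg--Kaledin and Namikawa,
$\spc(Z_c)$ is smooth for some $c$ if and only if $V/G$ has a
projective crepant resolution, \cite{GK}, \cite{Nam}.

\subsection{}
In characteristic $p$ the centres have been studied when $p$ does not
divide $|G|$, see \cite{BFG}, \cite{BC} and \cite{BM}. When $p$
divides $|G|$, the \textit{wild} case, there is a PBW theorem,
\cite{SW}, and there are character calculations for rational
Cherednik algebras, \cite{BaC}. We know of no earlier wild example in
which $H_c$ has finite global dimension.

There are good reasons to expect none. The ring $S(V)\ast G$ has
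infinite global dimension, and $H_c$ can have finite global dimension
only if all its modules are projective over the group algebra. For a
rational Cherednik algebra Gordon's modules forbid this, since the
baby Verma module of the trivial representation has that
representation as its degree zero summand. This obstruction needs a
grading, however, and we shall see that it can disappear when there
is none.

\subsection{}\label{res}
Let $k$ be algebraically closed of characteristic $p>2$, let
$\Gamma\subset SL_2(k)$ be finite, and let
$G=\Gamma\wr\mathfrak{S}_n$ act on $V=k^{2n}$. The parameter $c$
consists of a central element $\lambda=\sum\lambda_\gamma\gamma$ of
$k\Gamma$ and a scalar $\nu$. Assume that $p$ divides $|G|$. Our main
results are these.
\begin{itemize}
\item The algebra $H_c$ has finite global dimension if and only if
$n<p$ and $\sum_\gamma\lambda_\gamma\neq0$.
\item There is a parameter for which $H_c$ is Azumaya over a smooth
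centre if and only if $n<p$ and $-1\in\Gamma$.
\item In that case, for all $c$ outside an explicit finite union of
hyperplanes, $H_c$ is the endomorphism ring of a vector bundle on the
smooth $2n$--dimensional variety $\spc(Z_c)$, and every simple
$H_c$--module is the regular representation of $G$.
\end{itemize}
This answers the question of Etingof and Ginzburg for all wild wreath
products in odd characteristic. It applies, for instance, to
$SL_2(\mathbb{F}_q)\wr\mathfrak{S}_n$ for every power $q$ of $p$ and
every $n<p$.

\subsection{}
Two basic features of the complex theory are lost. We also prove:
\begin{itemize}
\item The centre $Z_c$ need not be a flat deformation of $S(V)^G$.
\item In every odd characteristic there is a group for which $H_c$ is
Azumaya over a smooth centre although $V/G$ has no crepant
resolution. There is also a group for which $V/G$ has a crepant
resolution although no $H_c$ has finite global dimension.
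\end{itemize}

\subsection{}
The mechanism is visible for the group $\{\pm1\}$. Its
Calogero--Moser space is the quadric $SL_2/T$, on which a nontrivial
unipotent element has no fixed point. We show that this forces
projectivity over a Sylow subgroup, and that the other terms in the
defining relations cannot spoil it, because they are transfers.

Several later steps adapt known ideas. The double centraliser
property, and the passage from an $H_c$--module to a pair of matrices
satisfying a rank one condition, are due to Etingof and Ginzburg,
\cite{EG}; the latter builds on \cite{wil}. The use of a trace and a
quadratic form to study such matrices comes from \cite{CBH} and
\cite{CB}. Those arguments rely on the semisimplicity of $kG$, and
the proof of smoothness in \cite{EG} also uses the flatness of the
centre. Neither is available here.

We treat wreath products completely, but for other wild groups we
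obtain only a necessary condition and an example. We do not address
Gordon's problem of finding the characters of the simple modules at
singular points.

\subsection{}
Section 2 fixes notation. The criterion for finite global dimension
is proved in Section 3, and Section 4 identifies the centre. In
Section 5 we construct a smooth moduli space of framed modules, which
we compare with the centre in Section 6 to finish the proof of the
results in \ref{res}. Section 7 contains the counterexamples and two
open problems.

\section{Notation}
\subsection{}\label{sra}
Throughout, $k$ is algebraically closed of characteristic $p>2$. Let
$(V,\omega)$ be a symplectic vector space, $G\subset Sp(V)$ a finite
group and $R=S(V)$. We call $s\in G$ a \textit{symplectic reflection}
if $1-s$ has rank two and $V=\im(1-s)\oplus\ker(1-s)$. Let $\omega_s$
be the pullback of $\omega$ under the projection to $\im(1-s)$. For a
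class function $c$ on the symplectic reflections, $H_c$ is the
quotient of $TV\ast G$ by the relations
$$[u,v]=\sum_s c_s\,\omega_s(u,v)\,s\qquad(u,v\in V).$$
Filter $H_c$ by subspaces $F_mH_c$, with $V$ in degree one and $G$ in
degree zero. Then $\gr H_c=R\ast G$, see \cite{SW}. This also follows
from the diamond lemma, \cite{Ber}, over any commutative ring of
coefficients: the overlaps resolve because $c$ is a class function
and the cyclic sum of $\omega_s(u,v)(sw-w)$ vanishes. In particular
$H_c$ is noetherian, and free over $kG$ on either side.

For a finitely generated left or right module $M$ with a good
filtration, $\gr\ext^i_{H_c}(M,H_c)$ is a subquotient of
$\ext^i_{R\ast G}(\gr M,R\ast G)=\ext^i_R(\gr M,R)$, \cite[Chapter
2]{Bj}. Hence
\begin{equation}\label{grade}
\ext^i_{H_c}(M,H_c)=0\quad\text{for } i<\dim V-\gk M.
\end{equation}

\subsection{}\label{transfer}
For a finite group $K$ put $\Sigma_K=\sum_{g\in K}g$ and
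$\Tr_K(a)=\sum_{g\in K}gag^{-1}$. Elements of the form $\Tr_K(a)$ are
called \textit{transfers}. We use the following standard facts, for
modules of any dimension. Projective $kK$--modules are injective, and
projectivity can be tested on a Sylow $p$--subgroup. A transfer of a
linear map between modules factors through a projective module, so
$X$ is projective if its identity is a transfer. If $X$ is projective
then $X^K=\Sigma_KX$. If $K$ is a $p$--group then $X$ is free as soon
as $H^1(K,X)$ or $H_1(K,X)$ vanishes. We shall also need:
\begin{equation}\label{trick}
\text{if $\psi\in\edo_k(X)$ kills every $(g-1)X$ and has image in
$\Sigma_KX$, then $\psi$ is a transfer.}
\end{equation}
Indeed, $\psi=\Sigma_K\psi'$ for a linear map $\psi'$ which factors
through the coinvariants, and then $\psi=\Tr_K(\psi')$.

We write $\beta_X$ for the Brauer character of a finite dimensional
module $X$. A projective $X$ is determined by $\beta_X$, and satisfies
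\begin{equation}\label{brauer}
\dim\homo_K(X,X')=\frac{1}{|K|}\sum_{g\ p\text{--regular}}
\overline{\beta_X(g)}\,\beta_{X'}(g),
\end{equation}
see \cite[Chapter 18]{Ser}.

\subsection{}\label{wreath}
Let $L$ be a plane with basis $x,y$ and $\omega(x,y)=1$, and let
$\Gamma\subset SL(L)$ be finite. From now on, except in \ref{koszul},
\ref{nores} and \ref{others}, we take $V=L^n$ and
$G=\Gamma\wr\mathfrak{S}_n$. A subscript $i$ places an element of $L$
or $k\Gamma$ in the $i$th factor. The symplectic reflections are the
$\gamma_i$ with $\gamma$ not unipotent, and the elements
$s_{ij}\gamma_i\gamma_j^{-1}$. So we can write $c=(\lambda,\nu)$,
where $\nu\in k$ and $\lambda=\sum\lambda_\gamma\gamma$ is a central
element of $k\Gamma$ supported on non--unipotent elements. As in
\cite{GG}, the relations become
\begin{align}
[u_i,v_i]&=\omega(u,v)\Big(\lambda_i+\nu\sum_{j\neq i}
\sum_{\gamma\in\Gamma}s_{ij}\gamma_i\gamma_j^{-1}\Big),\label{rel1}\\
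[u_i,v_j]&=-\nu\sum_{\gamma\in\Gamma}\omega(\gamma u,v)\,
s_{ij}\gamma_i\gamma_j^{-1}\qquad(i\neq j)\label{rel2}
\end{align}
for $u,v\in L$. When $n=1$ we keep $\nu$ as a dummy parameter. Put
$\bar\lambda=\sum_\gamma\lambda_\gamma$, and write $\ep$ for $-1\in
SL(L)$.

\subsection{}\label{sylow}
Suppose $p$ divides $|\Gamma|$ and let $U$ be a Sylow $p$--subgroup,
of order $q$. We choose the basis of $L$ so that $ux=x$ and
$uy=y+a(u)x$ for $u\in U$, where $a:U\rightarrow k$ is an injective
homomorphism. A nontrivial element of $U$ fixes only the line $kx$.
Thus $\gamma U\gamma^{-1}\cap U=1$ unless $\gamma$ normalises $U$,
and the centraliser in $\Gamma$ of a nontrivial element of $U$ is
$\Gamma_0=\Gamma\cap\pm U$. So conjugation by $U$ is free on
$\Gamma\setminus\Gamma_0$. It follows that $\bar\lambda=0$ if
$\ep\notin\Gamma$, while if $\ep\in\Gamma$ then
\begin{equation}\label{lam}
\lambda\in\ep f+\Tr_U(k\Gamma),\quad\text{where }
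f=\sum_{u\in U}\lambda_{\ep u}u\text{ has augmentation }\bar\lambda.
\end{equation}
Finally, for an indeterminate $w$,
\begin{equation}\label{power}
\sum_{u\in U}(w+a(u))^{q-1}\text{ is a non--zero constant.}
\end{equation}
To see this, note that $\Pi(T)=\prod_u(T-a(u))$ is additive, so that
$\Pi'$ is a non--zero constant. Expanding $\Pi'/\Pi$ at infinity shows
that $\sum a(u)^j$ vanishes for $j<q-1$ but not for $j=q-1$.

\section{Global dimension}
\subsection{}\label{koszul}
The first result holds for any $G$.
\begin{prop}
The algebra $H_c$ has finite global dimension if and only if every
$H_c$--module is projective over $kG$.
\end{prop}
\begin{proof}
Since $H_c$ is free over $kG$, a module of finite projective
dimension has finite projective dimension over $kG$, and so is
projective over $kG$. Conversely, for an $H_c$--module $M$ consider
the Koszul complex with terms $H_c\otimes_{kG}(\wedge^iV\otimes M)$
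and differential
$$h\otimes v_1\wedge\cdots\wedge v_i\otimes m\longmapsto
\sum_{j}(-1)^{j-1}\big(hv_j\otimes\hat v_j\otimes m-h\otimes\hat
v_j\otimes v_jm\big),$$
where $\hat v_j$ is the product with $v_j$ omitted. The differential
squares to zero because contraction with $\omega_s$ maps $\wedge^iV$
into $\wedge^{i-2}\ker(1-s)$. The complex resolves $M$, as one sees
from the associated graded complex. Its terms are projective if $M$
is projective over $kG$.
\end{proof}

\subsection{}\label{base}
In this paragraph and the next, $p$ divides $|\Gamma|$, we have
$\ep\in\Gamma$, and $f\in kU$ has non--zero augmentation. Thus $f$ is
a unit. Put
$$\Lambda=(k\langle x,y\rangle\ast\Gamma_0)/([x,y]-\ep f).$$
This is a symplectic reflection algebra for $\Gamma_0$.
\begin{lem}
We have $1\in\Tr_U(\Lambda)$.
\end{lem}
\begin{proof}
The transfers form an ideal $J$ of $\Lambda^U$. Since $x$ commutes
with $f$ and anticommutes with $\ep$, the element $x^2$ is central.
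It is not a zero divisor, by the PBW theorem. Put
$b=\frac12(xy+yx)=xy-\frac12\ep f$. Then $ubu^{-1}=b+a(u)x^2$, so by
(\ref{power}) the transfer of $b^{q-1}$ is a non--zero multiple of
$x^{2(q-1)}$. Hence $x^{2(q-1)}\in J$.

Now work modulo $x^2$. The elements $xy$ and $b$ commute with
$\Gamma_0$, and
$$(xy)^2=x(xy-\ep f)y=\ep fxy.$$
Therefore $b^2=f^2/4$, and $b$ is invertible. Since
$uy^2u^{-1}=y^2+2a(u)b$, the element $w=y^2(2b)^{-1}$ satisfies
$uwu^{-1}=w+a(u)$. By (\ref{power}), $1$ is a transfer modulo $x^2$.

So $J$ contains an element $1-x^2h$, and $h\in\Lambda^U$ because
$x^2$ is not a zero divisor. Thus $1\equiv(x^2h)^{q-1}\equiv0$ modulo
$J$.
\end{proof}

\subsection{}\label{key}
The conclusion survives if the relation is changed by a transfer.
\begin{lem}
Let $X$ be a module over $k\langle x,y\rangle\ast\Gamma_0$ on which
$[x,y]-\ep f$ acts as $\Tr_U(\phi)$ for some $\phi\in\edo_k(X)$. Then
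$X$ is free over $kU$.
\end{lem}
\begin{proof}
Replacing $\phi$ by $\frac12(\phi+\ep\phi\ep)$, we may assume that it
commutes with $\ep$. Let $\Phi$ be the regular representation of $U$,
with basis $\phi_u$ and with $\ep$ acting trivially. Then $X$ is a
module over
$$\tilde\Lambda=\big(T(L\oplus\Phi)\ast\Gamma_0\big)\big/\big([x,y]-\ep
f-\textstyle\sum_u\phi_u\big),$$
so it is enough to show that $1\in\Tr_U(\tilde\Lambda)$.

The defining relation commutes with $\Gamma_0$, and the word $yx$
does not overlap itself. By the diamond lemma, $\tilde\Lambda$ has a
basis of elements $wg$, where $g\in\Gamma_0$ and $w$ is a word in
$x,y$ and the $\phi_u$ with no subword $yx$. The kernel $I$ of
$\tilde\Lambda\rightarrow\Lambda$ is spanned by the basis elements
which involve some $\phi_u$. Filtering by word length, and letting
$U$ act by conjugation, we obtain
$$\gr I\cong\bigoplus_{m\geq1}(S(L)\otimes\Phi)^{\otimes m}\otimes
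S(L)\otimes k\Gamma_0.$$
Each graded piece is free over $kU$, since $\Phi$ is. So $I$ is free,
and $I^U=\Tr_U(I)$. By Lemma \ref{base} there is
$h\in\tilde\Lambda$ with $\Tr_U(h)-1\in I^U$, and the lemma follows.
\end{proof}

\subsection{}\label{gldim}
Let $E=H_c\otimes_{kG}k$, with generator $\mathbf1=1\otimes1$. It is
a filtered module with $\gr E=R$.
\begin{thm}
Suppose $p$ divides $|G|$. Then $H_c$ has finite global dimension if
and only if $n<p$ and $\bar\lambda\neq0$.
\end{thm}
\begin{proof}
We use Proposition \ref{koszul}. Suppose first that $n\geq p$. The
subgroup $\mathfrak{S}_p$ permutes the monomial basis of $R$, and the
stabilisers are Young subgroups. An intersection of Young subgroups
has no non--zero homomorphism to $k$, as $p$ is odd. So, by the
Mackey formula, $\ext^1_{\mathfrak{S}_p}$ vanishes between the graded
pieces of $R$. Thus $E\cong R$ as an $\mathfrak{S}_p$--module. It has
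a trivial summand, and is not projective.

Now let $n<p$, so that $p$ divides $|\Gamma|$. The element
$\Sigma_\Gamma$ acts as zero on $k$ and on $L$, because $\Sigma_U$
does. If $\bar\lambda=0$, the right hand sides of (\ref{rel1}) and
(\ref{rel2}) therefore kill the trivial representation. It becomes an
$H_c$--module on which $V$ acts as zero, and it is not projective
over $kG$.

Finally let $n<p$ and $\bar\lambda\neq0$, so that $\ep\in\Gamma$. Let
$M$ be an $H_c$--module and put $P_i=U_1\times\cdots\times U_i$. As
$P_n$ is a Sylow subgroup of $G$, it suffices to prove by induction
on $i$ that $M$ is free over $kP_i$. Assume this for $i-1$ and put
$$X=M^{P_{i-1}}=\Sigma_{P_{i-1}}M.$$
The elements $x_i$, $y_i$ and the group $\Gamma_i$ act on $X$. We
claim that $[x_i,y_i]-(\ep f)_i$ acts on $X$ as a transfer for $U_i$.
By (\ref{rel1}) and (\ref{lam}), we need only check, for each $j\neq
i$, that $\sum_\gamma r_\gamma$ does so, where
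$r_\gamma=s_{ij}\gamma_i\gamma_j^{-1}$. Note that
$$u_ir_\gamma u_i^{-1}=r_{\gamma u^{-1}},\qquad u_jr_\gamma
u_j^{-1}=r_{u\gamma}.$$

If $j>i$, each $r_\gamma$ preserves $X$ and $U_i$ permutes these
elements freely, so their sum is a transfer. If $j<i$, we break the
sum up according to the double cosets $U\gamma U$. When $\gamma$ does
not normalise $U$, the double coset contributes
$\Tr_{U_i}(\Tr_{U_j}(r_\gamma))$, and $\Tr_{U_j}(r_\gamma)$ preserves
$X$. When $\gamma$ normalises $U$, the double coset is $\gamma U$,
and $r_{\gamma u}v=r_\gamma u_iv$ for $v\in X$. It therefore
contributes the operator $r_\gamma\Sigma_{U_i}$ on $X$. Now
$r_\gamma$ normalises $P_i$, so it preserves
$\Sigma_{P_i}M=\Sigma_{U_i}X$. By (\ref{trick}) this operator is a
transfer, and the claim is proved.

Lemma \ref{key} shows that $X$ is free over $kU_i$. Inflation and
restriction give $H^1(P_i,M)=H^1(U_i,X)=0$, so $M$ is free over
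$kP_i$.
\end{proof}

\subsection{}\label{idem}
From here to the end of Section 5 we assume that $p$ divides
$|\Gamma|$, that $n<p$ and that $\bar\lambda\neq0$. We write $H=H_c$.
\begin{cor}
There is $h\in H$ with $\Tr_G(h)=1$.
\end{cor}
\begin{proof}
Let $P=P_n$. The algebra $H$ is free as a right $kP$--module, and
$H\otimes_{kP}k$ is free as a left $kP$--module by Theorem
\ref{gldim}. So $H_1(P\times P,H)=0$, and $H$ is free over $P\times
P$. In particular it is free under conjugation by $P$, and
$1=\Tr_P(h')$ for some $h'$. Take $h=h'/[G:P]$.
\end{proof}
The element $e=\Sigma_Gh$ is an idempotent, and $eM=M^G$ for every
$H$--module $M$. In particular $E\cong He$. For any subgroup $K$ of
$G$ the element $1$ is also a transfer for $K$, so taking
$K$--invariants is likewise given by an idempotent of $H$.

\section{The centre of $H_c$}
\subsection{}\label{sph}
Let $A_c=\edo_H(E)^{op}\cong eHe$. Evaluation at $\mathbf1$
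identifies $A_c$ with $E^G$ and gives it a filtration. We have
\begin{equation}\label{sand}
\Sigma_GR\subseteq\gr A_c\subseteq R^G,
\end{equation}
and $\gr A_c$ acts on $\gr E=R$ by multiplication. So $A_c$ is a
domain and $E$ is torsion--free over it. As $\Sigma_GR$ is a non--zero
ideal of $R^G$, and $R$ has rank $|G|$ over $R^G$,
\begin{equation}\label{growth}
\dim F_mA_c\sim\frac{m^{2n}}{(2n)!\,|G|},\qquad
\dim F_mE\sim\frac{m^{2n}}{(2n)!}.
\end{equation}
A right $eHe$--submodule $X$ of $He$ is recovered from the right
ideal $XH$ as $XHe$. Hence $E$ is a noetherian $A_c$--module, and
$A_c$ is right noetherian. The module $E$ is faithful over $H$,
because $R$ is faithful over $R\ast G$.

\subsection{}\label{quadric}
Consider the parameter $c_0=(\bar\lambda\ep,0)$. In the rank one
algebra for $\{\pm1\}$, with relation $[x,y]=\bar\lambda\ep$, the
elements $x^2$, $b=\frac12(xy+yx)$ and $y^2$ are central and satisfy
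$$b^2-x^2y^2=\bar\lambda^2/4.$$
They generate the coordinate ring of a smooth quadric $Q$. The group
$SL(L)$ acts transitively on $Q$, and the stabilisers are maximal
tori. So a non--central element has at most two fixed points, and a
nontrivial unipotent element has none.

Let $\Delta=\{\pm1\}^n\subset G$, and let $B=k[Q^n]$ be the
subalgebra of $H_{c_0}$ generated by these elements for all $n$
factors. Then $\gr B=R^\Delta$. So $B\mathbf1=E^\Delta$ and
$A_{c_0}=B^G$, which is commutative. The group $G/\Delta$ acts freely
on $Q^n$ outside a closed subset of codimension at least two.

\subsection{}\label{comm}
Over $\mathbb{C}$ the next result is proved by showing that $V/G$ has
no Poisson bracket of degree less than $-2$, \cite{EG}. Since our
group contains transvections, we move the argument to $Q^n$.
\begin{prop}
The algebra $A_c$ is commutative.
\end{prop}
\begin{proof}
Let $\mathsf H$ be the algebra over $k[\tau]$ with parameter
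$c_0+\tau(c-c_0)$, filtered with $\tau$ in degree zero. Define
$\mathsf E$ and $\mathsf A=\mathsf E^G$ as above. At $\tau=0$ and
$\tau=1$ every invariant of $E$ is in the image of $\Sigma_G$, by
Theorem \ref{gldim}, and so it lifts to $\mathsf A$. Thus $\mathsf
A/\tau\mathsf A=A_{c_0}$ and $\mathsf A/(\tau-1)\mathsf A=A_c$. We
prove that $\mathsf A$ is commutative.

We first show that
\begin{equation}\label{drop}
[F_l\mathsf A,F_{l'}\mathsf A]\subseteq F_{l+l'-3}\mathsf A.
\end{equation}
Let $\mathbb K$ be the field of fractions of $R$, and write
$c_s(\tau)$ for the parameters of $\mathsf H$. For each symplectic
reflection $s$ there is a linear map $a_s:V\rightarrow\mathbb
K[\tau]$ with
$$a_s(u)(sv-v)-a_s(v)(su-u)=c_s(\tau)\,\omega_s(u,v).$$
Indeed, choose a basis $u_0,v_0$ of $\im(1-s)$, let $a_s$ vanish on
$\ker(1-s)$ and on $v_0$, and solve for $a_s(u_0)$. The solutions
$a=(a_s)$ form an affine space over $\mathbb K$ on which $G$ acts
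semilinearly. Choose $\theta\in\mathbb K$ with $\sum_gg(\theta)=1$.
Replacing $a$ by $\sum_gg(\theta)\,(g\cdot a)$, we may assume that it
is invariant.

The Rees algebra of $\mathsf H$ is defined by multiplying the right
hand sides of the relations by $z^2$. The assignments $g\mapsto g$
and $v\mapsto v+z^2\sum_sa_s(v)s$ therefore define a homomorphism
from it to
$$D=(\mathbb K\ast G)[\tau,z]/(z^3).$$
This induces a map from the Rees module of $\mathsf E$, taken modulo
$z^3$, to $D\otimes_{kG}k=\mathbb K[\tau,z]/(z^3)$. The map is
injective, as it is injective modulo $z$ and both sides are free over
$k[z]/(z^3)$. Endomorphisms of the Rees module extend to
endomorphisms of $D\otimes_{kG}k$, and these form the commutative
ring $\mathbb K^G[\tau,z]/(z^3)$. This proves (\ref{drop}).

Suppose $\mathsf A$ is not commutative. Let $i\geq1$ be the largest
integer with $[\mathsf A,\mathsf A]\subseteq\tau^i\mathsf A$. Then
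$\tau^{-i}[-,-]$ induces a non--zero biderivation $\{-,-\}$ of
$A_{c_0}=B^G$. By \ref{quadric}, the map $Q^n\rightarrow Q^n/G$ is
\'etale in codimension one, so the biderivation extends to $B$. Let
$m$ be the least integer such that $\{F_lB,F_{l'}B\}\subseteq
F_{l+l'+m}B$ for all $l,l'$. We obtain a non--zero biderivation of
degree $m$ on $\gr B=R^\Delta$. As $\Delta$ acts freely on $V$ in
codimension one, this extends to the polynomial ring $R$. Hence
$m\geq-2$.

The differentials of the elements of $\Sigma_GR$ span
$\Omega_{\mathbb K}$, since $\mathbb K$ is separable over $\mathbb
K^G$. So there are homogeneous elements of $\Sigma_GR$, of degrees
$l$ and $l'$ say, whose bracket in $R$ is non--zero. They are the
symbols of elements $u\in\Sigma_GF_l\mathsf E$ and
$v\in\Sigma_GF_{l'}\mathsf E$ of $\mathsf A$. The reduction of
$\tau^{-i}[u,v]$ modulo $\tau$ has degree exactly $l+l'+m\geq
l+l'-2$. Division by $\tau$ does not change degrees, so this
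contradicts (\ref{drop}).
\end{proof}

\subsection{}\label{small} \textbf{Lemma.} \textit{Let $M$ be a
finitely generated $H$--module with $M^G=0$. Then $\gk M\leq2n-2$.}
\begin{proof}
Suppose $d=\gk M\geq2n-1$. Choose a good filtration $F_mM$, and let
$\beta_m$ be the Brauer character of $F_mM$. Let $g\neq1$ be
$p$--regular, so that $\dim V^g\leq2n-2$. A finite graded projective
resolution of $\gr M$ over $R\ast\langle g\rangle$ shows that
$$\sum_m(\beta_m(g)-\beta_{m-1}(g))t^m$$
is a rational function whose poles are roots of unity, the pole at
$1$ having order at most $2n-2\leq d-1$. The coefficients are
$O(m^{d-1})$, so all poles have order at most $d$. This remains true
after division by $1-t$. Hence $\beta_m(g)=O(m^{d-1})$.

Let $r$ be the degree of the element $h$ of Corollary \ref{idem}. The
inclusion $F_mM\rightarrow F_{m+r}M$ is the transfer of
multiplication by $h$, so it factors through a projective module. It
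therefore extends to an embedding of the injective hull $X_m$ of
$F_mM$ in $F_{m+r}M$. The quotient $X_m/F_mM$ has dimension
$O(m^{d-1})$. As $X_m$ is projective, (\ref{brauer}) gives
$$|G|\dim X_m^G=\dim F_mM+O(m^{d-1}).$$
This is positive for large $m$, a contradiction.
\end{proof}

\subsection{}\label{centre}
We can now describe the centre.
\begin{thm}
\begin{enumerate}
\item $H=\edo_{A_c}(E)$, and $Z_c=A_c$ is an affine domain of
dimension $2n$.
\item $H$ is a maximal Cohen--Macaulay $Z_c$--module.
\item There is an open subset $Y\subseteq\spc(Z_c)$, with complement
of codimension at least two, over which $E$ is locally free. Moreover
$k[Y]=Z_c$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Put $J=HeH$. By Lemma \ref{small}, $\gk H/J\leq2n-2$. Identify
$E$ with $He$ and let $\psi\in\edo_{A_c}(E)$. For $a,a'\in H$, the
composite of $\psi$ with multiplication by $aea'$ is multiplication
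by $\psi(ae)a'$. So $\psi J\subseteq H$, and $(H+\psi H)/H$ is a right
$H/J$--module. By (\ref{grade}) we can write $H+\psi H=H\oplus X$
with $XJ=0$. As $JE=E$, we have $X=0$. Thus $H=\edo_{A_c}(E)$.

Since $A_c$ is commutative, it lies in $H$ and is central there.
Conversely, a central element acts on $E$ as an $H$--endomorphism. So
$Z_c=A_c$. By \ref{sph}, $H$ is finite over $Z_c$, which is therefore
affine by the Artin--Tate lemma. Its dimension is given by
(\ref{growth}).

(2) Let $\mathfrak m$ be a maximal ideal of $Z_c$ and let
$z_1,\ldots,z_j\in\mathfrak m$ be an $H$--regular sequence with
$j<2n$. By (\ref{grade}),
$$\homo_H(H/\mathfrak mH,H/(z_1,\ldots,z_j))=\ext_H^j(H/\mathfrak
mH,H)=0,$$
so the sequence can be extended.

(3) Let $Y$ be the complement of the support of $H/J$. Over $Y$ the
idempotent $e$ gives a Morita equivalence between $H$ and $Z_c$, so
$E$ is locally free there. By (2), $H$ is the ring of sections of its
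own restriction to $Y$. Taking centres gives $k[Y]=Z_c$.
\end{proof}

\subsection{}\label{rank} \textbf{Lemma.} \textit{The $Z_c$--module
$E$ has rank $|G|$. If $g\in G$ is $p$--regular of order $l$ and
$\zeta^l=1$, the $\zeta$--eigenspace of $g$ in $E$ has rank $|G|/l$.}
\begin{proof}
The rank of $E$ is at most $|G|$, by (\ref{growth}). By the normal
basis theorem, the $\zeta$--eigenspace of $R$ contains $|G|/l$
homogeneous elements which are independent over $R^G$. Their lifts to
the $\zeta$--eigenspace of $E$ are independent over $Z_c$. Summing
over $\zeta$, we find equality throughout.
\end{proof}

\section{Framed modules}
\subsection{}\label{dual}
Suppose that $X$ and $X'$ are finite dimensional projective
$k\Gamma$--modules with a perfect invariant pairing. Then
$(\Sigma_\Gamma v,v')\mapsto\langle v,v'\rangle$ is a perfect pairing
between $X^\Gamma$ and $X'^\Gamma$. Equivariant maps which are
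transposes of one another remain so on invariants.

In particular, for a finite dimensional projective module $S$ there
is a linear form $t_S$ on $\edo_\Gamma(S)$ with
$t_S(\Tr_\Gamma\phi)=\tr\phi$. Write $S=\bigoplus_T(k\Gamma
e_T)^{m_T}$, where $T$ runs over the simple modules and $e_T$ is a
corresponding primitive idempotent, and put $r_S=\sum m_Te_T$. For
central $z\in k\Gamma$, the scalar $t_S(z)$ is the coefficient of $1$
in $zr_S$.

\subsection{}\label{generic}
Define a linear form in $c=(\lambda,\nu)$ by
$$\ell_S(c)=t_S(\lambda-\nu\Sigma_\Gamma).$$
\begin{lem}
If $\ell_S$ is identically zero then $S\cong S'^{\oplus p}$ for some
$S'$.
\end{lem}
\begin{proof}
Consider the image of $r_S$ in $k\Gamma/[k\Gamma,k\Gamma]$, which has
the conjugacy classes as a basis. It is supported on $p$--regular
classes, since the $p$th power map is additive on this quotient and
fixes each $e_T$. By hypothesis its coefficients on non--unipotent
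classes vanish, and so does the sum of all its coefficients. So the
image is zero. Taking the trace on $T$ gives $m_T\equiv0\pmod p$.
\end{proof}
We call $c$ \textit{generic} if $\bar\lambda\neq0$, and
$\ell_S(c)\neq0$ for every direct summand $S$ of $(k\Gamma)^n$ which
is not of the form $S'^{\oplus p}$. By the lemma, this removes
finitely many hyperplanes. Taking $S=k\Gamma$ shows that $\nu\neq0$
for generic $c$.

\subsection{}\label{simple}
A \textit{framed module} is a finite dimensional $k\langle
x,y\rangle\ast\Gamma$--module $X$, together with $\Gamma$--maps
$i:k\rightarrow X$ and $j:X\rightarrow k$, such that
\begin{equation}\label{moment}
[x,y]=\lambda-\nu\Sigma_\Gamma+\nu\,ij.
\end{equation}
Equivalently, $X\oplus k$ is a module over a certain finitely
generated algebra with two orthogonal idempotents. We call $X$
\textit{simple} if $X\oplus k$ is.
\begin{prop}
Let $c$ be generic. A framed module which is free of rank $n$ over
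$k\Gamma$ is simple.
\end{prop}
\begin{proof}
Only one composition factor of $X\oplus k$ involves the summand $k$.
So if $X$ is not simple, it has a simple submodule or quotient $S$ on
which $[x,y]=\lambda-\nu\Sigma_\Gamma$. By (\ref{trick}),
$\Sigma_\Gamma$ acts on $S$ as a transfer for $U$. Hence $S$ is
projective over $k\Gamma$, by (\ref{lam}) and Lemma \ref{key}, and so
it is a summand of $(k\Gamma)^n$.

Consider the complex
$$\edo_\Gamma(S)\xrightarrow{\ d_0\ }\homo_\Gamma(L,\edo_kS)
\xrightarrow{\ d_1\ }\edo_\Gamma(S),$$
where $d_0(a)=([a,x],[a,y])$ and $d_1(x',y')=[x',y]+[x,y']$. Before
taking invariants, $d_0$ and $d_1$ are transposes up to sign for the
pairings given by the trace and $\omega$. By \ref{dual} they remain
so. As $S$ is simple, the kernel of $d_0$ consists of the scalars.
Thus the image of $d_1$ is the hyperplane $\ker t_S$.

This has two consequences. First, $[x,y]=\frac12d_1(x,y)$ lies in
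$\ker t_S$. So $\ell_S(c)=0$, and $S\cong S'^{\oplus p}$ as a
$k\Gamma$--module. Second, the Euler characteristic of the complex is
at most $2$. By (\ref{brauer}) it equals
$$\chi(S)=\frac1{|\Gamma|}\sum_{g\ p\text{--regular}}
(2-\beta_L(g))\,|\beta_S(g)|^2.$$
Now $\chi(S)=p^2\chi(S')$ and $\chi(S')$ is a non--negative integer,
so $\chi(S')=0$. Since $\beta_L(g)<2$ for $g\neq1$, the Brauer
character of $S'$ vanishes away from $1$. By (\ref{brauer}) again,
$\dim S'^\Gamma=\dim S'/|\Gamma|$, which is non--zero. Hence $\dim
S^\Gamma\geq p>n=\dim X^\Gamma$, which is absurd.
\end{proof}

\subsection{}\label{moduli}
Put $d=n|\Gamma|$. Let $\rep$ be the affine scheme of framed module
structures on $k^d$, the action of $\Gamma$ being part of the data,
and let $\mathcal X=\spc k[\rep]^{GL_d}$. Let $\rep^\circ$ be the
locus where $k^d$ is free over $k\Gamma$.
\begin{prop}
For generic $c$, the image $\mathcal M$ of $\rep^\circ$ is an open
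subscheme of $\mathcal X$, and is smooth of pure dimension $2n$.
\end{prop}
\begin{proof}
Let $X=(k\Gamma)^n$. Since $H^1(\Gamma,\edo_kX)=0$, the free
representations form a smooth open orbit in the scheme
$\homo(\Gamma,GL_d)$, of dimension $d^2-n^2|\Gamma|$. So $\rep^\circ$
is open, and is a homogeneous bundle over this orbit. Its fibre is a
fibre of the map
$$\homo_\Gamma(L,\edo_kX)\oplus X^\Gamma\oplus(X^*)^\Gamma
\longrightarrow\edo_\Gamma(X),\qquad(x,y,i,j)\longmapsto[x,y]-\nu\,ij.$$
As in \ref{simple}, and because $\nu\neq0$, the differential of this
map is the transpose of $a\mapsto([a,x],[a,y],ai,-ja)$. At a framed
module the latter map is injective, by Proposition \ref{simple} and
Schur's lemma. So the fibre is smooth of dimension $n^2|\Gamma|+2n$,
and $\rep^\circ$ is smooth of dimension $d^2+2n$.

In any characteristic, the simple representations of a finitely
generated algebra form a principal bundle, under the projective base
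change group, over an open subscheme of the invariant theoretic
quotient, \cite{Pr}. For us this group is $GL_d$. As $\rep^\circ$ is
a stable open subset of the simple locus, the result follows.
\end{proof}

\section{Smoothness of the centre}
\subsection{}\label{map}
Keep the assumptions of \ref{idem} and let $c$ be generic. Let
$G'=\Gamma\wr\mathfrak{S}_{n-1}$ act on the factors $2,\ldots,n$.
Following \cite{EG}, we attach framed modules to $H$--modules by
taking $G'$--invariants.

Let $T\rightarrow\spc(Z_c)$ be a morphism from an irreducible variety
whose image meets $Y$. Suppose that the quotient $\mathcal E$ of
$E\otimes_{Z_c}\mathcal O_T$ by its torsion is locally free. This
holds if $T=Y$, and also if $T$ is a smooth curve. By Lemma
\ref{rank}, every fibre of $\mathcal E$ has the Brauer character of
$kG$. The fibres are $H$--modules, so they are projective over $kG$.
Hence they are isomorphic to $kG$.

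By \ref{idem}, $\mathcal E^{G'}$ and $\mathcal E^G$ are direct
summands of $\mathcal E$ whose formation commutes with base change.
The fibres of $\mathcal E^{G'}$ are free of rank $n$ over
$k\Gamma_1$, and $\mathcal E^G$ is a line bundle generated by
$\mathbf1$. The elements $x_1$ and $y_1$ act on $\mathcal E^{G'}$.
For a section $v$ of this bundle, (\ref{rel1}) gives
$$[x_1,y_1]v=\lambda_1v-\nu\Sigma_{\Gamma_1}v+
\nu\Big(1+\sum_{l>1}s_{1l}\Big)\Sigma_{\Gamma_1}v.$$
The sum $(1+\sum_l s_{1l})\Sigma_{\Gamma_1}$ runs over coset
representatives for $G/G'$. So it sends $v$ to an invariant, which we
write as $j(v)\mathbf1$. With $i=\mathbf1$ we obtain a family of
framed modules, and hence a morphism $T\rightarrow\mathcal M$.

Take $T=Y$. Since $\mathcal X$ is affine and $k[Y]=Z_c$, this
morphism extends to
$$\varphi:\spc(Z_c)\longrightarrow\mathcal X.$$
Any closed point of $\spc(Z_c)$ is in the image of a smooth
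irreducible curve $T$ which meets $Y$. The morphism
$T\rightarrow\mathcal M$ agrees with $\varphi$ on a dense subset,
hence everywhere. Thus the image of $\varphi$ lies in $\mathcal M$.

\subsection{}\label{finite}
Let $A'\subseteq Z_c$ be the image of $k[\mathcal X]$.
\begin{lem}
The ring $Z_c$ is finite over $A'$, and they have the same field of
fractions.
\end{lem}
\begin{proof}
The coefficients of the characteristic polynomials of $x$ and $y$ on
a framed module are functions on $\mathcal X$. By the
Cayley--Hamilton theorem, and since $E$ is torsion--free, there are
monic polynomials of degree $d$ over $A'$, in $x_1$ and in $y_1$
respectively, which kill $\mathbf1\in E$. Applying $\mathfrak{S}_n$
gives the same for all $x_l$ and $y_l$.

The module $E$ is spanned by ordered monomials applied to $\mathbf1$,
and the factors of a monomial can be reordered modulo terms of lower
degree. By induction on the degree, $E$ is generated over $A'$ by the
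monomials in which all exponents are less than $d$. So $E$, and hence
$Z_c$, is finite over $A'$.

For a word $w$ in $x$ and $y$, the scalar $jwi$ is also a function on
$\mathcal X$. Its image in $Z_c=E^G$ is $\sum_{g\in
G/G'}g\,w(x_1,y_1)\mathbf1$. Hence $\gr A'$ contains the power sums
$\phi_1+\cdots+\phi_n$, for all $\phi$ in the ideal $I=\Sigma_\Gamma
S(L)$ of $S(L)^\Gamma$. As $I$ is closed under multiplication and
$n!$ is invertible, these power sums generate an algebra containing
$(I^{\otimes n})^{\mathfrak{S}_n}=\Sigma_GR$. So $A'$ satisfies
(\ref{sand}), and has the same asymptotic growth (\ref{growth}) as
$Z_c$. If some $z\in Z_c$ were outside the field of fractions of
$A'$, then $Z_c$ would contain $A'\oplus A'z$ and grow at least twice
as fast.
\end{proof}

\subsection{}\label{main}
We can now prove the remaining statements of \ref{res}.
\begin{thm}
Let $G=\Gamma\wr\mathfrak{S}_n$ have order divisible by $p$. There is
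a parameter $c$ for which $H_c$ is Azumaya over a smooth centre if
and only if $n<p$ and $-1\in\Gamma$. When these conditions hold, the
following are true for every $c$ which is generic in the sense of
\ref{generic}.
\begin{enumerate}
\item $\spc(Z_c)$ is smooth of dimension $2n$. It is isomorphic to a
connected component of $\mathcal M$.
\item $E$ is a projective $Z_c$--module of rank $|G|$, and
$H_c=\edo_{Z_c}(E)$.
\item The simple $H_c$--modules are the fibres of $E$. Each is
isomorphic to $kG$ as a $G$--module.
\end{enumerate}
\end{thm}
\begin{proof}
An Azumaya algebra over a smooth affine variety has finite global
dimension. By Theorem \ref{gldim} this forces $n<p$ and
$\bar\lambda\neq0$, and so $-1\in\Gamma$ by \ref{sylow}.

Conversely, let $n<p$ and $-1\in\Gamma$. Then $p$ divides $|\Gamma|$
and $\bar\lambda$ is a non--zero linear form, so generic parameters
exist. Let $c$ be one. By Lemma \ref{finite}, the image of $\varphi$
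is $\spc(A')$, an integral closed subscheme of $\mathcal X$ of
dimension $2n$. By \ref{map} it lies in $\mathcal M$, so by
Proposition \ref{moduli} it is a connected component of $\mathcal M$.
In particular $A'$ is normal, and Lemma \ref{finite} gives $Z_c=A'$.
This proves (1).

By Theorem \ref{centre}, $H_c$ is maximal Cohen--Macaulay over the
regular ring $Z_c$, hence projective. So is its summand $E$, and (2)
follows from Theorem \ref{centre} and Lemma \ref{rank}. Part (3)
follows from (2) and from \ref{map}, applied with $T=\spc(Z_c)$.
\end{proof}

\section{Remarks}
\subsection{}\label{notflat}
The second inclusion in (\ref{sand}) can be strict. Let $n=1$ and
$\Gamma=\pm U$ with $a(U)=\mathbb{F}_p$, and take $\lambda=\ep$. By
\ref{quadric} and Theorem \ref{centre}, $Z_c=k[Q]^U$. Put
$$\xi=x^2,\qquad\eta=b^p-\xi^{p-1}b,\qquad\zeta=\prod_{u\in
U}uy^2u^{-1}.$$
Taking the norm of the equation of $Q$ gives
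$$\xi^p\zeta=\eta^2-\tfrac14(1-\xi^{p-1})^2.$$
This defines a smooth surface. The symbols of $\xi$, $\eta$ and
$\zeta$ are $x^2$, $x^p\pi$ and $\pi^2$, where $\pi=y^p-x^{p-1}y$. So
$Q$ is finite over the surface, and it has degree $p$ because
$k(Q)=k(\xi,b)$. Therefore the surface is $\spc(Z_c)$. The only
relation between the three symbols is the top degree part of its
equation, so
$$\gr Z_c=k[x^2,x^p\pi,\pi^2]\ \subsetneq\ k[x^2,x\pi,\pi^2]=R^G.$$
Thus $Z_c$ is not a flat deformation of $R^G$ for this filtration,
and $\gr Z_c$ is not even normal.

\subsection{}\label{nores}
We return to the comparison with resolutions proposed in \cite{Go}.
\begin{prop}
In every odd characteristic, each of the following occurs for a group
$G\subset Sp(V)$ with no transvections.
\begin{enumerate}
\item $V/G$ has a projective crepant resolution, but no $H_c$ has
finite global dimension.
\item Some $H_c$ is Azumaya over a smooth centre, but $V/G$ has no
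crepant resolution and $G$ is not generated by symplectic
reflections.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Take $\Gamma=1$ and $n\geq p$. The Hilbert scheme of $n$ points
in the plane is a crepant resolution, \cite[Section 7.4]{BK}. Now
apply Theorem \ref{gldim}.

(2) Let $V=L\oplus L$ and $G=\langle\ep\rangle\times\langle\sigma
\rangle$, where $\ep=(-1,1)$ and $\sigma=(u,u)$ with $u\neq1$
unipotent. The only symplectic reflection is $\ep$. Let $c_\ep=1$,
and let $e_\pm=\frac12(1\pm\ep)$. In the first factor,
$[x,y]e_-=-e_-$ shows that $e_-\in H_ce_+H_c$. So $H_c$ is Morita
equivalent to
$$e_+H_ce_+=k[Q\times L^*]\ast\langle\sigma\rangle.$$
Since $\langle\sigma\rangle$ acts freely on $Q$, this is Morita
equivalent to the coordinate ring of the smooth variety $(Q\times
L^*)/\langle\sigma\rangle$. Hence $H_c$ is Azumaya over a smooth
centre.

Yasuda has shown that the quotient by a linear action of
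$\mathbb{Z}/p\mathbb{Z}$ without pseudo--reflections, with Jordan
blocks of sizes $d_i$, is canonical if and only if
$\sum\binom{d_i}{2}\geq p$, \cite{Yas}. For $\sigma$ the sum is $2$,
so $V/\langle\sigma\rangle$ is not canonical. The double cover
$V/\langle\sigma\rangle\rightarrow V/G$ is tame, and \'etale in
codimension one. So $V/G$ is not canonical either, \cite[Section
2.3]{Ko}, and it has no crepant resolution.
\end{proof}

\subsection{}\label{others}
For other wild groups there is a simple obstruction.
\begin{prop}
Suppose $V$ is irreducible of dimension $2m$, and that $p$ divides
$|G|$ but not $m$. If some $H_c$ has finite global dimension, then a
Sylow $p$--subgroup of $G$ centralises a symplectic reflection.
\end{prop}
\begin{proof}
By Schur's lemma $\sum_sc_s\omega_s=\kappa\omega$ for a scalar
$\kappa$, and taking traces gives $\sum_sc_s=m\kappa$. If $\kappa=0$
then the trivial representation is an $H_c$--module, contrary to
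Proposition \ref{koszul}. So $\sum_sc_s\neq0$, and some class of
symplectic reflections has size prime to $p$.
\end{proof}
This excludes $Sp_{2m}(\mathbb{F}_q)$ in defining characteristic when
$m\geq2$ is prime to $p$, because its natural module is
indecomposable over a Sylow subgroup. We finish with two questions
which we have not been able to answer.

\smallskip\textbf{Problem 1:} Are the wreath products of Theorem
\ref{main} the only irreducible wild groups for which some $H_c$ is
Azumaya over a smooth centre?

\smallskip\textbf{Problem 2:} For $SL_2(\mathbb{F}_q)\wr
\mathfrak{S}_n$, find the simple $H_c$--modules when $n<p$ and
$\bar\lambda\neq0$ but $c$ is not generic. By Theorem \ref{gldim}
they are all projective over $kG$.

\end{document}
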